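\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cF{\mathcal F}\def\cD{\mathcal D}\def\cG{\mathcal G}\def\cT{\mathcal T}
\def\cV{\mathcal V}\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\bfB{\mathbf B}\def\bfH{\mathbf H}\def\one{\mathbf 1}
\def\Var{\operatorname{Var}}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{Parametric inference for the EGARCH(1,1) model without stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quasi-likelihood theory of Wintenberger and Cai for the EGARCH(1,1) model requires a stationary process, sign constraints, and a filter that contracts at every point of the parameter set. We remove these three requirements. We keep their moment condition at the true parameter and add a finite variance for the logarithm of the squared innovation. The criterion is minimized on a fine grid of an arbitrary compact set. After one refit, the estimator of the two shock coefficients is asymptotically normal uniformly across stationary, integrated and explosive models, and the Wald region is uniformly valid. The estimator of the persistence has a Dickey--Fuller type limit at the driftless unit root and is exponentially accurate in the explosive case. Under the usual sign constraints no refit is needed up to and including the unit root, which is exactly the range where the filter forgets its starting value.
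\end{abstract}

\noindent{\it AMS classification:} 62F12, 62M10, 60H25, 91B84.\\
{\it Keywords:} exponential GARCH, invertibility, quasi-likelihood, unit root, explosive volatility, uniform inference.

\section{Introduction}

In the EGARCH(1,1) model of Nelson \cite{N}, the log-variance $h_t$ of the return $X_t$ is an autoregression:
\begin{equation}\label{eq:model}
X_t=e^{h_t/2}Z_t,\qquad h_{t+1}=\alpha_0+\beta_0h_t+W_t,\qquad W_t=\gamma_0Z_t+\delta_0|Z_t|.
\end{equation}
Fitted log-variances are usually very persistent, as they already were in \cite{N}. One would therefore like to know how the Quasi Maximum Likelihood Estimator (QMLE) behaves when $\beta_0$ is close to $1$, equal to $1$, or larger.

The available theory concerns $|\beta_0|<1$. Building on Straumann and Mikosch \cite{SM}, Wintenberger and Cai \cite[Theorems 7 and 8]{WC} obtained strong consistency and asymptotic normality; see also \cite{W}. Their parameter set lies in $\{\beta\ge0,\ \delta\ge|\gamma|\}$, and each of its points satisfies a contraction condition. At the true parameter this condition is
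\begin{equation}\label{eq:CI}
\E\log\max\Big\{\beta_0,\ \tfrac12W_0\exp\Big(\tfrac12\sum_{k\ge0}\beta_0^kW_{-k-1}\Big)-\beta_0\Big\}<0 .
\end{equation}
For normality they also assume
\begin{description}
\item[(MM')] $\E Z_0^4<\infty$ and $\E(\beta_0-W_0/2)^2<1$,
\end{description}
which they show to be necessary and sufficient for the existence of the asymptotic covariance. Blasques et al.\ \cite{BGKW} study empirical versions of contraction conditions. Sorokin \cite{S} shows that invertibility of the stationary model is governed by the sign of $\E\log|\beta_0-W_0/2|$ when $Z_0$ has a positive density. Zaffaroni \cite{Za} avoids the filter by Whittle's method, again under stationarity. For GARCH models, inference without stationarity was developed by Jensen and Rahbek \cite{JR} and by Francq and Zako\"ian \cite{FZ12,FZ13}. We know of no counterpart for \eqref{eq:model}.

For fixed $(\gamma_0,\delta_0)\ne0$, the left side of \eqref{eq:CI} tends to $+\infty$ as $\beta_0\uparrow1$. Nothing of the kind happens to {\bf (MM')}. For Gaussian innovations, $\gamma_0=0$ and $\delta_0=0.2$, it holds for all $0\le\beta_0\le1.07$. We show that {\bf (MM')} can replace stationarity, contraction and the sign constraints together. The results (Theorems \ref{th:sc}, \ref{th:an} and \ref{th:ur}) are as follows.

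\begin{center}
\begin{tabular}{|l|l|l|}\hline
 & estimator of $(\gamma_0,\delta_0)$ & estimator of $\beta_0$\\\hline
$|\beta_0|<1$ & $\sqrt n$-normal & $\sqrt n$-normal\\
$\beta_0=1+c/n$ & $\sqrt n$-normal & rate from $n$ to $n^{3/2}$, explicit limit law\\
$\beta_0>1$ & $\sqrt n$-normal & error at most $\beta_0^{-n+o(n)}$\\\hline
\end{tabular}
\end{center}
The first column holds uniformly, so it also covers all the intermediate regimes.

The filter may be chaotic or explosive on most of the parameter set, and it may have no stationary version even at the true parameter. We therefore use no limiting criterion. Instead we minimize on a grid and apply an exponential inequality with a union bound, an old device for discretized models \cite{BC}. With only four moments this controls the estimator at no better than the rate $n^{-1/4}$, which is too slow to linearize the filter. The main step, Proposition \ref{pr:low}, reduces the loss to a power of $\log n$. It shows that a filter can profit from a large innovation only during an excursion away from the true volatility, and that such excursions start rarely and cost in proportion to their length.

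Our results have limits. They concern minimizers on a grid, and we claim nothing about the exact minimizer. We need $\E(\log Z_0^2)^2<\infty$, which \cite{WC} does not. Consistency is in probability. For fixed $\beta_0>1$ we obtain a rate, but no limit law, for the estimator of $\beta_0$.

Section \ref{sec:inv} studies the filter. Section \ref{sec:inf} defines the estimators and proves consistency and asymptotic normality. Section \ref{sec:app} applies these results to confidence regions and to the integrated model. The Appendix contains the computations on the information matrix.

\section{Invertibility without stationarity}\label{sec:inv}

\subsection{The model}

We observe $X_1,\dots,X_n$ from \eqref{eq:model} and always assume
\begin{description}
\item[(IN)] The $Z_t$, $t\in\Z$, are iid and not concentrated on two points, with $\E Z_0=0$, $\E Z_0^2=1$, $\E Z_0^4<\infty$ and $\E(\log Z_0^2)^2<\infty$.
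\end{description}
Then $1,Z_0,|Z_0|$ are linearly independent. Write $\theta=(\alpha,\beta,\gamma,\delta)$, $\omega=(\gamma,\delta)^T$, $\cF_t=\sigma(Z_s,s\le t)$ and
$$
\bar Z_t=(Z_t,|Z_t|)^T,\quad V_t=\beta_0-W_t/2,\quad \xi_t=Z_t^2-1,\quad \tau^2=\E\xi_0^2>0,\quad G_t=1+Z_t^2+|\log Z_t^2| .
$$
Note that $\E G_0^2<\infty$. The true parameter ranges over the open set
$$
\cD=\{\theta:\ \E(\beta-\omega^T\bar Z_0/2)^2<1,\ \omega\ne0,\ \beta>-1\}.
$$
The first condition is {\bf (MM')}. The second is needed to identify $\beta$. The third follows from the first whenever $\delta\ge0$. The parameter set $\Theta$ is an arbitrary compact subset of $\R^4$. Unless stated otherwise we assume
\begin{description}
\item[(PA)] The true parameter $\theta_0$ and the deterministic initial value $h_1$ may depend on $n$. The value $h_1$ converges in $\R$, and $\theta_0$ converges to a point $\theta_\infty\in\cD$ interior to $\Theta$.
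\end{description}
A convergence that holds along all such sequences is uniform on compact sets. For fixed $\theta_0$, conditioning extends our limit laws to any random $h_1$ independent of $(Z_t)_{t\ge1}$. This includes the stationary solution.

Throughout, $L=\log n$, $b=\lceil L^2\rceil$, $m=\lfloor n^{1/4}\rfloor$, and $n$ is large. The positive constants $c,C$ do not depend on $n$ and may change from line to line. ``With probability tending to one'' is abbreviated to w.h.p.

\subsection{Local stability of the filter}

Started from a value $g$ at time $s$, the filter is
$$
g_s=g,\qquad g_{t+1}=\alpha+\beta g_t+(\gamma X_t+\delta|X_t|)e^{-g_t/2}.
$$
Put $\Delta=\theta-\theta_0=(\Delta_\alpha,\Delta_\beta,\Delta_\omega)$, $U_t=(1,h_t,Z_t,|Z_t|)^T$ and $r_t=\Delta^TU_t$. The error $d_t=g_t-h_t$ satisfies
\begin{equation}\label{eq:d}
d_{t+1}=\Phi_t(d_t),\qquad \Phi_t(d)=r_t+\beta d+\omega^T\bar Z_t\,(e^{-d/2}-1).
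\end{equation}
For $\theta\in\Theta$ and $|d|\le1$,
\begin{equation}\label{eq:der}
|\Phi_t'(d)-V_t|\le C_0(1+|Z_t|)(|d|+|\Delta_\beta|+|\Delta_\omega|).
\end{equation}
By continuity we can fix $p\in(2,4]$, $q<1$ and $\epsilon\in(0,1)$ such that
$$
v_t=|V_t|+2C_0\epsilon(1+|Z_t|)\quad\text{satisfies}\quad\|v_t\|_p\le q .
$$
Call $\theta$ \emph{near} if $|\Delta_\beta|+|\Delta_\omega|\le\epsilon$. In that case $\Phi_t$ is $v_t$-Lipschitz on $[-\epsilon,\epsilon]$. Let $\Pi_{s,t}=v_s\cdots v_{t-1}$, and call $s$ \emph{safe} if $\Pi_{s,t}\le1$ for all $s\le t\le n$. For a nonnegative adapted process $(z_t)$, define the predictable process
$$
A_1[z]=0,\qquad A_{t+1}[z]=v_tA_t[z]+z_t .
$$

\begin{lem}\label{lem:stab}
\begin{enumerate}
\item[(i)] For $1\le k\le p$, $\|A_t[z]\|_k\le\sum_{1\le j<t}q^{j-1}\|z_{t-j}\|_k$. Hence $\sum_{t\le N}\|A_t[z]\|_k^k\le C\sum_{t<N}\|z_t\|_k^k$.
\item[(ii)] Let $\theta$ be near, $|d_s|\le\epsilon$, and $|r_i|\le z_i$ for $s\le i<t$. If $\Pi_{s,i}|d_s|+A_i[z]\le\epsilon$ for $s<i<t$, then $|d_t|\le\Pi_{s,t}|d_s|+A_t[z]$.
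\item[(iii)] For deterministic $s$, $\E\sum_{t\ge s}G_t\Pi_{s,t}\le C$. W.h.p., $\Pi_{s,t}\le1/n$ whenever $1\le s\le t-b$ and $t\le n$, and any $b$ consecutive times in $[1,n]$ contain a safe time.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the independence of $v_t$ and $A_t[z]$ and from the inequalities of Minkowski and Young. Part (ii) follows by induction from $|d_{i+1}|\le v_i|d_i|+|r_i|$. The two bounds in (iii) follow from $\E\Pi_{s,t}\le q^{t-s}$ and $n^3q^b\to0$. Finally, given $u$, a maximizer $s$ of $\Pi_{u,s}$ over $[u,n]$ is safe. It has $\Pi_{u,s}\ge1$, so $s<u+b$.
\end{proof}

\subsection{Invertibility up to the unit root}

For $\beta_0<1$ and innovations with a positive density, convergence in probability in the next theorem is due to Sorokin \cite{S}, under a weaker condition than {\bf (MM')}.

\begin{Theo}\label{th:inv}
Fix $\theta_0\in\cD$ with $\beta_0\ge0$ and $\delta_0\ge|\gamma_0|$. The filter at $\theta_0$ satisfies $g_t-h_t\to0$ a.s.\ for every starting value if and only if $\beta_0\le1$.
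\end{Theo}

\begin{proof}
Here $W_t\ge0$, and $d_{t+1}=\beta_0d_t+W_t(e^{-d_t/2}-1)$ is a Markov chain with $d_{t+1}\ge\beta_0d_t-W_t$. If $\beta_0>1$, then $d_t\to\infty$ on the event $d_1>\sum_{t\ge1}\beta_0^{-t}W_t$, which has positive probability for large $d_1$.

Let $\beta_0\le1$. By L\'evy's zero--one law, it suffices to bound $\P(d_t\to0)$ below uniformly in $d_1$. We do this in three steps.

\emph{Small starting errors.} The supermartingale $\Pi_{1,t}$ tends to $0$, and it stays below $2$ with probability at least $1/2$. By Lemma \ref{lem:stab}(ii), $\P(d_t\to0)\ge1/2$ if $|d_1|\le\epsilon/2$.

\emph{Bounded starting errors.} By {\bf (MM')}, the support of $W_0/2$ contains a point $w$ with $|\beta_0-w|<1$. When $W_t=2w$, the variable $y=-d/2$ moves by $f(y)=\beta_0y+w(1-e^y)$. We show that all orbits of $f$ tend to $0$, using the enveloping method of Cull \cite{Cu}. Let $k=(1+\beta_0)/2\in[1/2,1]$ and $\iota(y)=-y/(1-ky)$, a decreasing involution of $(-\infty,1/k)$. The difference
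$$
\frac{y^2}{1-ky}-2(e^y-1-y)
$$
is positive for $0<y<1/k$, by comparison of power series. It is negative for $y<0$, because $e^y>(2+y)/(2-y)$ there. As $w<2k$, we obtain $f(y)>\iota(y)$ for $0<y<1/k$ and $f(y)<\iota(y)$ for $y<0$. Also $f(y)<y$ for $y>0$ and $f(y)>y$ for $y<0$. Hence the orbits are bounded, and the continuous function $\max(y,0)+\iota(\min(y,0))$ decreases strictly along them away from $0$. So they tend to $0$. By continuity and compactness, the chain reaches $[-\epsilon/2,\epsilon/2]$ from any given compact set with probability bounded below.

\emph{Arbitrary starting errors.} Let $K\ge1$. Below $-K$ we have $d_{t+1}\ge d_t+cW_t$, so the chain leaves $(-\infty,-K)$ a.s. Above $K$ we have $d_{t+1}\le d_t-cW_t$. So the chain leaves $(K,\infty)$ a.s., after spending a mean time at most $C$ in each unit interval. If $\beta_0>0$, it then lands below $-K$ with probability at most $C\sum_{j\ge0}\P(W_0>\beta_0j+K)$. If $\beta_0=0$, it leaves in one step and this probability is at most $\P(W_0>K)$. For large $K$, the chain thus reaches $[-K,K]$ from any point with probability at least $1/2$.
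\end{proof}

\section{Statistical inference without stationarity}\label{sec:inf}

\subsection{The estimators}

For an interval of times $I$, start the filter from $g$ at time $\min I$ and set
$$
\cL_I(\theta,g)=\sum_{t\in I}\big(X_t^2e^{-g_t}+g_t\big).
$$
Let $j_n$ be the least integer with $2^{j_n}\ge1+\max_{t\le n}|\log X_t^2|$, and let
$$
\cG_n=\{\theta\in\Theta:\ \alpha,\gamma,\delta\in n^{-3}\Z,\ \beta\in2^{-j_n}n^{-3}\Z\}.
$$
The exponent $3$ may be replaced by any larger constant. No invertibility constraint is imposed. We consider three estimators, with ties broken measurably.
\begin{itemize}
\item The \emph{QMLE} $\hat\theta_n$ minimizes $\cL_{[1,n]}(\cdot,g)$ on $\cG_n$, for an arbitrary fixed $g\in\R$.
\item The \emph{profile QMLE} $(\tilde\theta_n,\tilde g)$ minimizes $\cL_{[1,n]}$ on $\cG_n\times(n^{-3}\Z\cap[-n,n])$. Let $g^*$ be the value of its filter at time $m$.
\item The \emph{refitted QMLE} $\theta^*_n$ is defined by two branches. If $\tilde\beta_n\le1+n^{-2/5}$, it minimizes $\cL_{[m,n]}(\cdot,g^*)$ on $\cG_n$. Otherwise it minimizes $\cL_{[m,n']}(\cdot,g^*)$, with $n'=n-\lfloor\sqrt n\rfloor$, over the points of $\cG_n$ with $\beta=\tilde\beta_n$.
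\end{itemize}
The refit supplies an accurate starting value, since by Theorem \ref{th:inv} an arbitrary one may fail. In explosive models it also discards the last observations, where the filter is extremely sensitive to $\beta$.

Minimizing $\cL_I$ is the same as minimizing
$$
F_I=\sum_{t\in I}\ell_t(d_t),\qquad \ell_t(d)=Z_t^2(e^{-d}-1)+d .
$$
We measure the size of the error by $R_I=\sum_{t\in I}\min(d_t^2,1)$. The convex function $\ell_t$ has minimum $1-Z_t^2+\log Z_t^2$ and slope $-\xi_t$ at $0$. Therefore
\begin{equation}\label{eq:gain}
-\ell_t(d)\le G_t\min(|d|,1),\qquad\text{and}\qquad |\ell_t'(d)|\le CG_t\ \text{ for }|d|\le1 .
\end{equation}

The grid is random and may be exponentially large, but only polynomially many of its points matter.

\begin{lem}\label{lem:grid}
There is a deterministic set $\cT_n\subset\Theta$ with at most $n^C$ elements such that the following hold w.h.p.
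\begin{enumerate}
\item[(i)] Whether $\theta\in\cG_n$ lies in $\cT_n$ depends only on $\beta$. It does if $|r_{n-1}|\le n^2$, and in particular if $F_I(\theta,g)\le n$ for some $g$ and some $I$ containing $n-1$ and $n$.
\item[(ii)] Every $\theta$ in a fixed neighborhood of $\theta_\infty$ can be rounded to some $\theta'\in\cG_n$ with $|\theta'-\theta|\le2n^{-3}$ and $\max_{t\le n}|(\theta'-\theta)^TU_t|\le n^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
W.h.p., $\max|Z_t|\le n^{1/4}$, $\max|\log Z_t^2|\le\sqrt n$ and $\sum G_t\le Cn$, where $t$ runs over $[1,n]$. Then $\max|h_t|\le2^{j_n}+\sqrt n$, which gives (ii). Also $j_n\le Cn$. Iterating \eqref{eq:model}, forwards if $\beta_0\le1$ and backwards otherwise, gives $2^{j_n}\le C(|h_{n-1}|+n^2)$. So $|r_{n-1}|\le n^2$ implies $|\Delta_\beta|\le Cn^22^{-j_n}$. Let $\cT_n$ consist of the $\theta\in\Theta$ with $\alpha,\gamma,\delta\in n^{-3}\Z$ such that $\beta\in2^{-j}n^{-3}\Z$ and $|\Delta_\beta|\le Cn^22^{-j}$ for some $0\le j\le Cn$.

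Suppose finally that $F_I\le n$, and put $y_t=d_t-\log Z_t^2$. Then $0<e^{-y_t}+y_t\le\ell_t(d_t)+G_t$. Summing over $I$ shows that $|d_t|$ and $Z_t^2e^{-d_t}$ are at most $Cn$ on $I$. By \eqref{eq:d}, $|r_{n-1}|\le Cn$.
\end{proof}

\subsection{A lower bound for the quasi-likelihood}

In this subsection $I\subset[1,n]$ is a deterministic interval with $|I|\ge n/2$, and $\bar t$ is the distance from $t\in I$ to $\Z\setminus I$.

We use the Kolmogorov--Rogozin inequality \cite[Chapter 2]{P}. Let $\mathsf Q(Y,\lambda)=\sup_x\P(x\le Y\le x+\lambda)$. For independent $Y_i$ and $0<\lambda_i\le\lambda$, it states that $\mathsf Q(\sum Y_i,\lambda)\le C\lambda\{\sum\lambda_i^2(1-\mathsf Q(Y_i,\lambda_i))\}^{-1/2}$. Given $\cF_{s-1}$, the difference $h_{s+J}-h_s$ is a constant plus $\sum_{i<J}\beta_0^iW_{s+J-1-i}$, and the limit law of $W_0$ is not degenerate. So if $|\beta_0^i|\ge u$ for at least $k$ indices $0\le i<J$, then
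\begin{equation}\label{eq:AC}
\P\big(|h_{s+J}-h_s|\le\varepsilon u\sqrt k\big)\le C(\varepsilon+k^{-1/2}).
\end{equation}

The first lemma says that a filter with small errors must have nearly the right parameter.

\begin{lem}\label{lem:id}
There is an adapted process $\zeta_t\ge1+|Z_t|$ with $\|\zeta_t\|_4\le C$ such that the following hold w.h.p., simultaneously for all $\theta\in\Theta$, all starting values and all $R\ge\max(R_I,1)$.
\begin{enumerate}
\item[(i)] $|\Delta_\beta|+|\Delta_\omega|+|(1-\beta_0)\Delta_\alpha|\le C\sqrt{R/n}$.
\item[(ii)] Let $\eta_t=L^5\sqrt{R/\bar t}$. Then $|r_t|\le\eta_t\zeta_t$ for all $t\in I$ with $\eta_t\le1$.
\item[(iii)] If $I=[1,n]$, $\beta_0\ge1$ and $R\le L^a$ for a fixed $a$, then $|\Delta_\beta|\le\beta_0^{-n+L^{a+4}}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s,s+1\in I$ let $\pi_s=\min(d_s^2,1)+\min(d_{s+1}^2,1)$. Then $\sum\pi_s\le2R$, and \eqref{eq:d} gives
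\begin{equation}\label{eq:pi}
\min(r_s^2,1)\le C(1+|Z_s|)^2\pi_s .
\end{equation}

(i) By \eqref{eq:model}, $r_{s+1}-\beta_0r_s=u^TY_s$, where
$$
Y_s=(1,\bar Z_s,\bar Z_{s+1}),\qquad u=\big((1-\beta_0)\Delta_\alpha+\alpha_0\Delta_\beta,\ \Delta_\beta\omega_0-\beta_0\Delta_\omega,\ \Delta_\omega\big).
$$
The vector $u$ is bounded. So on $\{|Y_s|\le K\}$, \eqref{eq:pi} gives $(u^TY_s)^2\le C(\pi_s+\pi_{s+1})$. For large $K$ the matrix $\E Y_0Y_0^T\one\{|Y_0|\le K\}$ is positive definite. The law of large numbers then yields $n|u|^2\le CR$. This proves (i), since $\omega_\infty\ne0$.

(ii) We write $h_t=M_t+N_t$, with $(M_t)$ monotone, and define $k$ and $\zeta_t$ as follows.
\begin{itemize}
\item If $\beta_0<0$, take $M_t=0$, $k=1$ and $\zeta_t=1+|Z_t|+|h_t|$.
\item If $0\le\beta_0<1$, take $M_t=\E h_t$, $k=\min(n,(1-\beta_0)^{-1})$ and $\zeta_t=1+|Z_t|+|N_t|/\sqrt k$.
\item If $\beta_0\ge1$, take $N_t=-\sum_{s=t}^n\beta_0^{t-1-s}(W_s-\E W_s)$, $k=n$ and $\zeta_t=1+|Z_t|$. Here $M_{t+1}=\alpha_0+\E W_0+\beta_0M_t$, so $(M_t)$ is monotone. Abel summation and Kolmogorov's inequality give $\max|N_t|=O_P(\sqrt n)$.
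\end{itemize}
In each case $\|\zeta_t\|_4\le C$, and w.h.p.\ $|N_t|\le L\sqrt k\,\zeta_t$ for all $t\le n$. Call $s$ \emph{good} if $\zeta_s\le L$. This fails with probability at most $CL^{-4}$.

Consider $J$ disjoint deterministic pairs $(s,s')$ in $I\setminus\{\max I\}$ such that $\P(|h_{s'}-h_s|<\varDelta_0)\to0$ uniformly, for some level $\varDelta_0$. By Markov's inequality, w.h.p.\ half of the pairs consist of good times with $|h_{s'}-h_s|\ge\varDelta_0$. One of these has $\pi_s+\pi_{s'}\le4R/J$. Since $r_{s'}-r_s=\Delta_\beta(h_{s'}-h_s)+\Delta_\omega^T(\bar Z_{s'}-\bar Z_s)$, \eqref{eq:pi} and (i) give
\begin{equation}\label{eq:pair}
\varDelta_0|\Delta_\beta|\le CL\sqrt{R/J}\qquad\text{if }R\le J/L^3 .
\end{equation}

The condition $\eta_t\le1$ implies $R\le n/L^{10}$. We claim that then $\sqrt k|\Delta_\beta|\le CL^2\sqrt{R/n}$. If $k\le L$, this follows from (i). Otherwise $\beta_0^i\ge1/4$ for $i\le k$. Take $J=\lfloor|I|/3\rfloor$ and the pairs $(s,s+J)$, with $s$ among the first $J$ times of $I$. By \eqref{eq:AC} we may use $\varDelta_0=\sqrt k/L$ in \eqref{eq:pair}, which proves the claim. The monotone sequence $y_t=\Delta_\alpha+\Delta_\beta M_t$ therefore satisfies
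$$
|r_t-y_t|\le CL^3\sqrt{R/n}\;\zeta_t .
$$
By monotonicity, $|y_s|\ge|y_t|$ on the first $\bar t$ times of $I$ or on the last $\bar t$ times. By Markov's inequality, w.h.p., for every power of two $J\le|I|$, half of the first $J$ times and half of the last $J$ times of $I$ are good. So there is a good $s$ with $|y_s|\ge|y_t|$ and $\pi_s\le CR/\bar t$. By \eqref{eq:pi}, $|y_t|\le|y_s|\le CL^4\sqrt{R/\bar t}$, and (ii) follows.

(iii) Take $J=\lceil L^{a+3}\rceil$ and the pairs $(s,s+n-2J)$, $s\le J$. By \eqref{eq:AC} with $k=J$, we may use $\varDelta_0=\beta_0^{n-3J}$ in \eqref{eq:pair}.
\end{proof}

\begin{Prop}\label{pr:low}
Consider a deterministic family of at most $n^C$ filters on $I$, each with a parameter in $\Theta$ and an $\cF_{\min I-1}$-measurable starting value. There are $c,a>0$ such that w.h.p.\ every filter of the family satisfies
$$
F_I\ge cR_I-L^a .
$$
\end{Prop}

\begin{proof}
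Choose $a_0\ge11$ with $(a_0-10)(p-2)/2\ge16$, and put $M=L^{a_0+2}$.

\emph{Step 1: truncation.} We have $\E\ell_0(d)=e^{-d}-1+d$. By \eqref{eq:gain} and dominated convergence, $\E\min(\ell_0(d),1)\to1$ as $|d|\to\infty$. Let $Y=\ell_0(d)$ for $|d|\le K$ and $Y=\min(\ell_0(d),1)$ for $|d|>K$. For large $K$ and some $c_1>0$, we have for all $d$
$$
\E Y\ge2c_1\min(d^2,1),\qquad \E Y^2\le C\min(d^2,1).
$$
Since $e^{-x}\le1-x+x^2$ for $x\ge-1$,
$$
\E\exp\{-\max(\ell_0(d),-M)/M\}\le\E\exp\{-\max(Y,-M)/M\}\le\exp\{-c_1\min(d^2,1)/M\}.
$$
The errors $d_t$ are predictable. Markov's inequality and a union bound show that, w.h.p., every filter satisfies
\begin{equation}\label{eq:exc}
F_I\ge c_1R_I-ML^2-\mathcal E,\qquad\mathcal E=\sum_{t\in I}(-\ell_t(d_t)-M)^+ .
\end{equation}
By \eqref{eq:gain}, the $t$-th term of $\mathcal E$ is at most $G'_t:=G_t\one\{G_t>M\}$, and also at most $G_t^2d_t^2/M$. Note that $\E G_t'\le C/M$.

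Fix a power of two $R\in[L^4,2n]$. On the events of Lemmas \ref{lem:stab} and \ref{lem:id}, we shall prove that all filters with $R_I\le R$ satisfy
\begin{equation}\label{eq:T}
\mathcal E\le c_1R/8+T_1+T_2+T_3,
\end{equation}
where the $T_i\ge0$ do not depend on the filter and $\E T_i\le CR/L^2$. There are $O(L)$ values of $R$, so w.h.p.\ $\mathcal E\le c_1R/4$ for all of them. Taking the least admissible $R\ge R_I$ in \eqref{eq:exc} then proves the proposition.

\emph{Step 2: the ends of $I$.} Let $I^\circ=\{t\in I:\bar t>RL^{a_0}\}$. The other times contribute at most $T_1=\sum_{I\setminus I^\circ}G_t'$, and $\E T_1\le CRL^{a_0}/M=CR/L^2$. Suppose that $I^\circ$ is not empty. By Lemma \ref{lem:id}, $\theta$ is near and $|r_t|\le z_t:=\eta_t\zeta_t$ on $I^\circ$. Put $z_t=0$ elsewhere and $A_t=A_t[z]$. We have $\sum\eta_t^2\le CRL^{11}$ and $\eta_t^2\le L^{10-a_0}$ on $I^\circ$. So Lemma \ref{lem:stab}(i) gives
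\begin{equation}\label{eq:Amom}
\sum_{I^\circ}\E A_t^2\le CRL^{11},\qquad\sum_{I^\circ}\E A_t^p\le CRL^{-5}.
\end{equation}

\emph{Step 3: cutting $I^\circ$ into segments.} Call $u\in I^\circ$ a \emph{break} if $u=\min I^\circ$ or $A_u>\epsilon/2$. Breaks are predictable and do not depend on the filter. By \eqref{eq:Amom} their expected number is at most $1+CRL^{-5}$. They cut $I^\circ$ into segments $[u,u')$, each starting at a break and containing no other.

In such a segment, let $s$ be the first safe time with $|d_s|\le\epsilon/2$, or $s=u'$ if there is none. By Lemma \ref{lem:stab}(ii) and (iii), $|d_t|\le A_t+1/n$ for $s+b\le t<u'$. Over all segments, these times contribute to $\mathcal E$ at most
$$
T_2=\frac2M\sum_{I^\circ}G_t^2(A_t^2+n^{-2}),\qquad\text{and}\qquad\E T_2\le CRL^{11}/M\le CR/L^2 .
$$

\emph{Step 4: the excursions.} The rest of the segment is an interval starting at $u$, of length $J\le s-u+b$. The interval $[u,s)$ contains at least $(s-u)/b-1$ safe times, and $|d_t|>\epsilon/2$ at each of them. Hence $J\le2b+4b\epsilon^{-2}R_{[u,u')}$. Put $\kappa=c_1\epsilon^2/(32b)$ and $Y_u=\sup_{j\ge0}\sum_{t=u}^{u+j-1}(G'_t-\kappa)$. The interval contributes at most
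$$
\kappa J+Y_u\le c_1R_{[u,u')}/8+2\kappa b+Y_u .
$$
Kingman's inequality \cite{K} states that a random walk with step mean $-\mu<0$ and step variance $\sigma^2$ has expected supremum at most $\sigma^2/(2\mu)$. Since $\E G_t'\le\kappa/2$, it gives $\E Y_u\le Cb$. Moreover $Y_u$ is independent of $\cF_{u-1}$. So the sum $T_3$ of $2\kappa b+Y_u$ over the breaks satisfies $\E T_3\le CL^2(1+RL^{-5})\le CR/L^2$. This proves \eqref{eq:T}.
\end{proof}

\subsection{Consistency}

\begin{Theo}\label{th:sc}
Under {\bf (IN)} and {\bf (PA)}, $\tilde\theta_n-\theta_0\to0$ and $g^*-h_m\to0$ in probability. For some $a>0$, w.h.p.,
$$
|\tilde\beta_n-\beta_0|+|\tilde\omega_n-\omega_0|\le L^a/\sqrt n,\qquad\text{and}\qquad|\tilde\beta_n-\beta_0|\le\beta_0^{-n+L^a}\ \text{ if }\beta_0\ge1 .
$$
\end{Theo}

\begin{proof}
Let $I=[1,n]$. Round $\theta_0$ as in Lemma \ref{lem:grid}(ii), and round $h_1$ to $n^{-3}\Z$. By Lemma \ref{lem:stab}, the resulting filter has $|d_t|\le n^{-3}\Pi_{1,t}+n^{-2}A_t[1]$ for all $t\le n$, w.h.p. By \eqref{eq:gain} it has $F_I=o_P(1)$. So w.h.p.\ the profile QMLE has $F_I\le1$, and $\tilde\theta_n\in\cT_n$. Proposition \ref{pr:low} gives $R_I\le L^C$. Parts (i) and (iii) of Lemma \ref{lem:id} give the displayed bounds.

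If $|1-\beta_0|\ge n^{-1/4}$, Lemma \ref{lem:id}(i) also gives $\Delta_\alpha\to0$. Otherwise $h_m=O_P(m)$, so $\Delta_\beta h_m\to0$. Since $r_m\to0$ by Lemma \ref{lem:id}(ii), again $\Delta_\alpha\to0$.

On $[m/2,m]$ we have $|r_t|\le z_t:=L^Cm^{-1/2}\zeta_t$. Put $z_t=0$ elsewhere. Then $\sum_{t\le m}\E A_t[z]^p\le L^Cm^{1-p/2}\to0$. The interval $[m/2,m]$ contains at least $m/(3b)$ safe times, and one of them has $\min(d_s^2,1)\le3bR_I/m\to0$. Lemma \ref{lem:stab}(ii) yields $d_m\to0$.
\end{proof}

\subsection{Asymptotic normality}

The gradient of the filter along the true path, the information and the score are
$$
D_1=0,\quad D_{t+1}=U_t+V_tD_t,\qquad J_n=\sum_{t\le n}D_tD_t^T,\qquad S_n=\sum_{t\le n}\xi_tD_t .
$$
The $\alpha$ and $\omega$ coordinates of this recursion do not involve $h_t$. At $\theta_\infty$ they have a stationary square integrable solution $(P_t,Q_t)\in\R\times\R^2$, whatever $\beta_\infty$ is. Let $\bfB_3$ be its matrix of second moments. If $\beta_\infty<1$, the whole recursion has such a solution, and we call its matrix of second moments $\bfB$. These matrices are positive definite, because $u^TD_t\equiv0$ forces $u^TU_t\equiv0$. Define
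$$
\Sigma(\theta_\infty)=\tau^2[\bfB^{-1}]_{\omega\omega}\ \text{ if }\beta_\infty<1,\qquad\Sigma(\theta_\infty)=\tau^2[\bfB_3^{-1}]_{\omega\omega}\ \text{ if }\beta_\infty\ge1 .
$$

\begin{Theo}\label{th:an}
Assume {\bf (IN)} and {\bf (PA)}.
\begin{enumerate}
\item[(i)] $\sqrt n(\omega_n^*-\omega_0)\stackrel d\to\cN(0,\Sigma(\theta_\infty))$, and $\Sigma$ is continuous on $\cD$.
\item[(ii)] If $\beta_\infty<1$, then $\sqrt n(\theta_n^*-\theta_0)\stackrel d\to\cN(0,\tau^2\bfB^{-1})$. If $\beta_\infty>1$, then $\sqrt n(\alpha_n^*-\alpha_0,\omega_n^*-\omega_0)\stackrel d\to\cN(0,\tau^2\bfB_3^{-1})$.
\item[(iii)] If $\beta_0\le1+\frac12n^{-2/5}$, then $J_n^{1/2}(\theta_n^*-\theta_0-J_n^{-1}S_n)\to0$ in probability.
\item[(iv)] If $\beta_0\le1+\frac12n^{-2/5}$, $\beta_\infty\ge0$ and $\delta_\infty\ge|\gamma_\infty|$, then (i)--(iii) also hold for the QMLE $\hat\theta_n$, with any fixed starting value.
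\end{enumerate}
\end{Theo}

For $\beta_\infty<1$ the covariance is that of \cite{WC}. The proof rests on a quadratic expansion which uses no second derivative of the filter.

\begin{Prop}\label{pr:quad}
Let $I=[s,N]\subset[1,n]$ be deterministic, and let $\cV_n$ be a deterministic set of at most $n^C$ parameters. Suppose that on $\cV_n$ we have $|\Delta_\beta|+|\Delta_\omega|\le n^{-c}$ and $|r_t|\le z_t$ for $t\le N$, where $(z_t)$ is adapted and
$$
\sum_{t\le N}\|z_t\|_4^2\le L^C,\qquad\max_{t\le N}\|z_t\|_4\le n^{-c}.
$$
Let the starting values be any random variables with $\sup_{\cV_n}|d_s|=o_P(1)$. Then, uniformly on $\cV_n$,
$$
F_I=\sum_{t\in I}\Big(-\xi_t\Delta^TD_t+\tfrac12(\Delta^TD_t)^2\Big)+o_P(1).
$$
Moreover, w.h.p., $|d_t|\le A_t[z]+o_P(1)\Pi_{s,t}=o_P(1)$ uniformly on $\cV_n\times I$.
\end{Prop}

\begin{proof}
Let $A_t=A_t[z]$. By Lemma \ref{lem:stab}(i), $\sum_{t\le N}\E A_t^p\le L^Cn^{-c(p-2)}$. So for some $c'\in(0,c)$ we have $\max_{t\le N}A_t\le n^{-c'}$ w.h.p. We work on this event.

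Let $d_t^\circ$ solve \eqref{eq:d} with $d_1^\circ=0$. Then $|d^\circ_t|\le A_t$. By induction, w.h.p., $|d_t-d^\circ_t|\le\Pi_{s,t}|d_s-d_s^\circ|$ on $I$. This gives the last assertion. By \eqref{eq:gain} and Lemma \ref{lem:stab}(iii), it also lets us replace $d_t$ by $d_t^\circ$ in $F_I$ at a cost $o_P(1)$.

The sequence $\lambda_t=\Delta^TD_t$ satisfies $\lambda_{t+1}=r_t+V_t\lambda_t$, so $|\lambda_t|\le A_t$. By \eqref{eq:der},
$$
|d^\circ_{t+1}-\lambda_{t+1}|\le v_t|d^\circ_t-\lambda_t|+Cn^{-c'}(1+|Z_t|)A_t .
$$
Hence $|d_t^\circ-\lambda_t|\le Cn^{-c'}A_t'$, where $A_t'=A_t+A_t[(1+|Z|)A]$ is predictable and $\sum\E A_t'^2\le L^C$. Taylor's formula gives
$$
\ell_t(d^\circ_t)+\xi_t\lambda_t-\tfrac12\lambda_t^2=\xi_t\varepsilon_t+O\big(n^{-c'}G_tA_t'^2\big),\qquad\varepsilon_t=\lambda_t-d_t^\circ+\tfrac12(d_t^\circ)^2 .
$$
The remainders sum to $o_P(1)$. The variables $\varepsilon_t$ are predictable, and $|\varepsilon_t|\le Cn^{-c'}A_t'$ on our event.

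Now $e^{x-x^2/2}\le1+x+x^2/2$ for all real $x$. So, as in \cite{BT}, $\E\exp\sum_t\{u\xi_t\varepsilon_t-u^2(\xi_t^2+\tau^2)\varepsilon_t^2/2\}\le1$ for every real $u$. Take $u=\pm n^{c'}$ and a union bound over $\cV_n$. W.h.p.,
$$
n^{c'}\sup_{\cV_n}\Big|\sum_{t\in I}\xi_t\varepsilon_t\Big|\le L^2+C\sum_{t\in I}(\xi_t^2+\tau^2)A_t'^2=O_P(L^C).\qedhere
$$
\end{proof}

We also need the following facts, proved in the Appendix. Let
$$
\Gamma=\sum_{t\le n}\E U_tU_t^T,\quad u_t=|\Gamma^{-1/2}U_t|,\quad \varpi=\frac{\E P_0Q_0}{\E P_0^2},\quad Q_t^\perp=Q_t-\varpi P_t,\quad\bfH=\E Q_0^\perp Q_0^{\perp T}.
$$
Thus $\bfH^{-1}=[\bfB_3^{-1}]_{\omega\omega}$.

\begin{lem}\label{lem:info}
We always have $n^{-1}\sum_{t\le n}\E|(D_t^\alpha,D_t^\omega)-(P_t,Q_t)|^2\to0$. If $\beta_0\le1+2n^{-2/5}$, the following also hold.
\begin{enumerate}
\item[(i)] $\sum_{t\le n}\|u_t\|_4^2\le C$, $\ \max_{t\le n}\|u_t\|_4^2+\|\Gamma^{-1}\|\le Cn^{-1/3}$, and $n|\Delta_\omega|^2\le C\Delta^T\Gamma\Delta$.
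\item[(ii)] The matrices $\Gamma^{-1/2}(\sum_{t\le n}U_tU_t^T)\Gamma^{-1/2}$ and $\Gamma^{-1/2}J_n\Gamma^{-1/2}$ and their inverses are $O_P(1)$.
\item[(iii)] If $\beta_\infty<1$, then $J_n/n\to\bfB$ in probability and $S_n/\sqrt n\stackrel d\to\cN(0,\tau^2\bfB)$. If $\beta_\infty=1$, then $n[J_n^{-1}]_{\omega\omega}\to\bfH^{-1}$ in probability and
\begin{equation}\label{eq:lin}
\sqrt n\,[J_n^{-1}S_n]_\omega=\bfH^{-1}n^{-1/2}\sum_{t\le n}\xi_tQ_t^\perp+o_P(1).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:an}]
\emph{Step 1: the first branch and the QMLE.} Suppose $\beta_0\le1+2n^{-2/5}$. Let $\theta^\circ$ be the minimizer in the first branch, with $I=[m,n]$. Under the assumptions of (iv), it may also be $\hat\theta_n$, with $I=[1,n]$. For an exponent $a$ to be fixed below, let
$$
\cV_n=\{\theta\in\cT_n:\Delta^T\Gamma\Delta\le L^a\},\qquad z_t=L^{a/2}u_t .
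$$
By Lemma \ref{lem:info}(i), these satisfy the bounds in Proposition \ref{pr:quad}, and $\sup_{\cV_n}|\Delta|\to0$.

For the first branch take $s=m$. Then $d_s\to0$ by Theorem \ref{th:sc}. For the QMLE, let $d_t^\infty$ be the error of the filter at $\theta_\infty$ when the data are generated by $\theta_\infty$ and $\lim h_1$. For each fixed $t$, continuity gives $\sup_{\cV_n}|d_t-d_t^\infty|\to0$. So we can choose $s=s_n\le m$, tending to infinity slowly enough, such that
$$
\sup_{\cV_n}\sum_{t\le s}\big(|d_t-d_t^\infty|+|\ell_t(d_t)-\ell_t(d_t^\infty)|\big)=o_P(1),\qquad\sum_{t\le s}|\ell_t(d_t^\infty)|\le L\ \text{ w.h.p.}
$$
By Theorem \ref{th:inv}, $d_s^\infty\to0$.

In both cases Proposition \ref{pr:quad} applies on $[s,n]$. Uniformly on $\cV_n$,
\begin{equation}\label{eq:quad}
F_I=F^0-\Delta^TS'+\tfrac12\Delta^TJ'\Delta+o_P(1).
\end{equation}
Here $J'$ and $S'$ are the sums over $[s,n]$, and $F^0$ does not depend on $\theta$ and satisfies $|F^0|\le L$ w.h.p. By Lemmas \ref{lem:stab}(i) and \ref{lem:info}(i), the sum of $\E|\Gamma^{-1/2}D_t|^2$ is bounded over $t\le n$, and is at most $Cmn^{-1/3}\to0$ over $t\le m$. With Lemma \ref{lem:info}(ii), it follows that $\Delta^*=J'^{-1}S'$ satisfies
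$$
\Gamma^{1/2}\Delta^*=O_P(1),\qquad\Gamma^{1/2}(\Delta^*-J_n^{-1}S_n)=o_P(1).
$$
Round $\theta_0+\Delta^*$ to $\theta'\in\cG_n$. By Lemmas \ref{lem:grid} and \ref{lem:info}(ii), $\Gamma^{1/2}(\theta'-\theta_0-\Delta^*)=o_P(1)$ and $\theta'\in\cV_n$ w.h.p. Hence $F_I(\theta^\circ)\le F_I(\theta')\le L+1$, and so $\theta^\circ\in\cT_n$, w.h.p.

The starting value $g^*$ is the value at time $m$ of one of polynomially many deterministic filters. So Proposition \ref{pr:low} applies in both cases. It gives $R_I\le L^{a_1}$ at $\theta^\circ$, where $a_1$ does not depend on $a$. By Lemma \ref{lem:id}(ii),
$$
\sum_{t=2m}^{n-m}r_t^2=O_P(L^{a_1+11})\quad\text{at }\theta^\circ .
$$
The omitted times contribute $o_P(1)$ to the first matrix in Lemma \ref{lem:info}(ii). Therefore $\Delta^T\Gamma\Delta\le L^{a_1+12}$ at $\theta^\circ$, w.h.p. Fix $a=a_1+12$, so that $\theta^\circ\in\cV_n$ w.h.p. Comparing $\theta^\circ$ with $\theta'$ in \eqref{eq:quad} gives
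\begin{equation}\label{eq:rep}
\Gamma^{1/2}(\theta^\circ-\theta_0-J_n^{-1}S_n)=o_P(1).
\end{equation}

\emph{Step 2: the second branch.} Suppose $\beta_0\ge1+\frac12n^{-2/5}$. Let $\theta^\circ$ be the minimizer in the second branch, with $I=[m,n']$. Take $a$ at least as large as in Theorem \ref{th:sc}, and let
$$
\cV_n=\{\theta\in\cT_n:\ |\Delta_\alpha|+|\Delta_\omega|\le L^a/\sqrt n,\ |\Delta_\beta|\le\beta_0^{-n+L^a}\}.
$$
We have $\|h_t\|_4\le Cn\beta_0^t$, so $\beta_0^{-n+L^a}\|h_t\|_4\le n^{-10}$ for $t\le n'$. Proposition \ref{pr:quad} therefore applies with
$$
z_t=2L^an^{-1/2}(1+|Z_t|)+\beta_0^{-n+L^a}|h_t| ,
$$
and the terms containing $\Delta_\beta$ in the expansion are negligible. We obtain \eqref{eq:quad} in the three variables $(\Delta_\alpha,\Delta_\omega)$, with $F^0=0$. By the first assertion of Lemma \ref{lem:info}, $J'/n\to\bfB_3$ and $S'=\sum_{t\le n}\xi_t(P_t,Q_t)+o_P(\sqrt n)$.

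Round the minimizer of this quadratic, keeping $\beta=\tilde\beta_n$. The resulting point lies in $\cV_n$ w.h.p., so $F_I(\theta^\circ)\le1$. All candidates in this branch lie in $\cT_n$, and Proposition \ref{pr:low} gives $R_I\le L^{a_1}$ at $\theta^\circ$. Lemma \ref{lem:id}(i), and Lemma \ref{lem:id}(ii) at $t=\lfloor n/2\rfloor$, show that $\theta^\circ\in\cV_n$ w.h.p.\ if $a$ is large. As in Step 1,
\begin{equation}\label{eq:rep2}
\sqrt n(\alpha^\circ-\alpha_0,\omega^\circ-\omega_0)=\bfB_3^{-1}n^{-1/2}\sum_{t\le n}\xi_t(P_t,Q_t)+o_P(1).
\end{equation}
The $\omega$ component of this expression is the right side of \eqref{eq:lin}.

\emph{Step 3: conclusion.} By Theorem \ref{th:sc}, w.h.p.\ the first branch is selected if $\beta_0\le1+\frac12n^{-2/5}$, and the second if $\beta_0\ge1+2n^{-2/5}$. In between, both branches give the same expansion \eqref{eq:lin} for $\sqrt n(\omega^\circ-\omega_0)$. Passing to subsequences, all the limits now follow from \eqref{eq:rep}, \eqref{eq:rep2}, Lemma \ref{lem:info} and the central limit theorem for stationary ergodic martingale differences.

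For the continuity of $\Sigma$, let $\theta^k\to\theta_\infty$. Choose increasing $n_k$ so that, under $\theta^k$, the law of $\sqrt{n_k}(\omega^*_{n_k}-\omega^k)$ is within Prokhorov distance $1/k$ of $\cN(0,\Sigma(\theta^k))$. These laws converge to $\cN(0,\Sigma(\theta_\infty))$, so $\Sigma(\theta^k)\to\Sigma(\theta_\infty)$.
\end{proof}

\section{Applications}\label{sec:app}

In this section $\check\theta_n$ denotes $\theta_n^*$ or, under the assumptions of Theorem \ref{th:an}(iv), $\hat\theta_n$.

\subsection{Confidence regions for the shock coefficients}

Let $I$ be the window used by $\check\theta_n$. Evaluate the filter and its gradient in $\theta$ at $\check\theta_n$, holding the starting value fixed, and set
$$
\check J=\sum_{t\in I}\nabla g_t\nabla g_t^T,\qquad\check\tau^2=|I|^{-1}\sum_{t\in I}(X_t^2e^{-g_t}-1)^2 .
$$
In the second branch, delete the coordinate $\beta$ from the gradient.

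\begin{Theo}\label{th:wald}
Under {\bf (IN)} and {\bf (PA)},
$$
(\check\omega_n-\omega_0)^T\big(\check\tau^2[\check J^{-1}]_{\omega\omega}\big)^{-1}(\check\omega_n-\omega_0)\stackrel d\to\chi^2_2 .
$$
In particular, the Wald region based on $\theta_n^*$ has asymptotically exact level, uniformly for bounded $h_1$ and for $\theta_0$ in any compact subset of $\cD$ interior to $\Theta$.
\end{Theo}

\begin{proof}
By Theorem \ref{th:an} and Lemma \ref{lem:info}, it suffices to prove that, in probability,
\begin{equation}\label{eq:Jhat}
\check\tau\to\tau,\qquad\Gamma^{-1/2}(\check J-J_n)\Gamma^{-1/2}\to0 .
\end{equation}
In the second branch we keep only the coordinates $(\alpha,\omega)$ and read $\Gamma$ as $n$ times the identity. Let $s$ and $z$ be as in the proof of Theorem \ref{th:an}. For the QMLE, we may take $s$ to grow so slowly that $\sum_{t\le s}\sup_{\cV_n}(|\nabla g_t|^2+X_t^4e^{-2g_t})\le L$ w.h.p. The times before $s$ are then negligible. In all cases $E_t=|\Gamma^{-1/2}(\nabla g_t-D_t)|$ satisfies $E_s=o_P(1)$.

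By Proposition \ref{pr:quad}, $d_t\to0$ uniformly over $t\ge s$ in $I$. This gives $\check\tau\to\tau$. Next, $\nabla g_{t+1}=U_t+O((1+|Z_t|)|d_t|)+\Phi_t'(d_t)\nabla g_t$. So \eqref{eq:der} and $\|\Gamma^{-1/2}\|\le Cn^{-1/6}$ give, uniformly over these $t$,
$$
E_{t+1}\le v_tE_t+o_P(1)\,(1+|Z_t|)\big\{|\Gamma^{-1/2}D_t|+n^{-1/7}(A_t[z]+\Pi_{s,t})\big\}.
$$
The process multiplying $o_P(1)$ is adapted, and the sum of its second moments is bounded. By Lemma \ref{lem:stab}, $\sum_{t\ge s,\,t\in I}E_t^2=o_P(1)$, which proves \eqref{eq:Jhat}.
\end{proof}

Thus the symmetry hypothesis $\gamma_0=0$ can be tested with normal critical values, without knowing whether the model is stationary.

\subsection{The integrated and nearly integrated model}

Let $\mu=\alpha_0+\E W_0$ and $a_n=\sqrt n+n|\mu|$. Assume
\begin{description}
\item[(UR)] $n(\beta_0-1)\to c_0\in\R$, $\ n\mu/a_n\to\nu$ and $\sqrt n/a_n\to\varsigma$.
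\end{description}
In the next statement, moments of $V_0$, $W_0$ and $P_0$ are taken at $\theta_\infty$. Let $B_1,B_2$ be standard Brownian motions with correlation
$$
\varrho=\operatorname{corr}(Z_0^2,W_0)\sqrt{\frac{1-\E V_0^2}{1-(\E V_0)^2}} .
$$
Let $Y$ solve $dY=(c_0Y+\nu)\,du+\varsigma\sqrt{\Var W_0}\,dB_1$ on $[0,1]$ with $Y(0)=0$, and put $\bar Y=Y-\int_0^1Y$.

\begin{Theo}\label{th:ur}
Under {\bf (IN)}, {\bf (PA)} and {\bf (UR)},
$$
\sqrt n\,a_n(\check\beta_n-\beta_0)\stackrel d\to\frac{\tau}{\sqrt{\E P_0^2}}\,\frac{\int_0^1\bar Y\,dB_2}{\int_0^1\bar Y^2},\qquad
\frac{\check\beta_n-\beta_0}{\check\tau\,[\check J^{-1}]_{\beta\beta}^{1/2}}\stackrel d\to\frac{\int_0^1\bar Y\,dB_2}{(\int_0^1\bar Y^2)^{1/2}} .
$$
\end{Theo}

\begin{proof}
We use the notation of the Appendix. By \eqref{eq:rep}, \eqref{eq:norm} and \eqref{eq:block},
$$
\sqrt n\,s_n(\check\beta_n-\beta_0)=\frac{n^{-1/2}\sum\xi_t(D_t^x-\bar xD_t^\alpha)}{\E P_0^2\,(\overline{x^2}-\bar x^2)}+o_P(1),\qquad ns_n^2[J_n^{-1}]_{\beta\beta}=\frac1{\E P_0^2\,(\overline{x^2}-\bar x^2)}+o_P(1).
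$$
By \eqref{eq:approx} and the orthogonality of martingale differences, we may replace $(D_t^\alpha,D_t^x)$ in the numerator by $(P_t^k,x_{t-k}P_t^k)$, letting first $n$ and then $k$ tend to infinity.

For fixed $k$, the martingale invariance principle applies jointly to the partial sums of $\bar Z_t-\E\bar Z_t$ and $\xi_tP_t^k$. Solving the linear recursion \eqref{eq:model} then gives $h_{\lfloor nu\rfloor}/a_n\to Y(u)$ in law. As $0<\int\bar Y^2<\infty$ a.s., and $\overline{x^2}-\bar x^2$ and its inverse are $O_P(1)$, we have $s_n\asymp a_n$. By \cite[Theorem 2.2]{KP}, if adapted integrands and martingales with bounded second moments converge jointly in the Skorokhod topology, then so do the stochastic integrals. This applies to the numerator.

As $k\to\infty$, the variance of $\xi_tP_t^k$ tends to $\tau^2\E P_0^2$, and its covariance with $W_t$ tends to $\E(\xi_0W_0)\E P_0$. From $P_{t+1}=1+V_tP_t$ we get
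$$
\E P_0=\frac1{1-\E V_0},\qquad\E P_0^2=\frac{1+\E V_0}{(1-\E V_0)(1-\E V_0^2)},
$$
which gives the value of $\varrho$. This proves the first limit, and the second follows with \eqref{eq:Jhat}.
\end{proof}

\begin{rem}
Let $\beta_0=1$. If $\mu\ne0$ is fixed, the rate is $n^{3/2}$ and the $t$-statistic is asymptotically standard normal. If $\mu=0$, the rate is $n$ and the $t$-statistic tends to $\varrho\,\mathrm{DF}+\sqrt{1-\varrho^2}\,\cN(0,1)$, where $\mathrm{DF}$ is an independent Dickey--Fuller $t$-variable with intercept. Limits of this form are familiar in linear autoregressions \cite{CW,Ph,H,LL}. For Gaussian innovations, $\gamma_0=0$ and $\delta_0=0.2$, one finds $\varrho\approx0.92$. Normal critical values are then inappropriate for testing $\beta_0=1$.
\end{rem}

\section*{Appendix: the information matrix (proof of Lemma \ref{lem:info})}

We have
\begin{equation}\label{eq:series}
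D_t=\sum_{j=1}^{t-1}V_{t-1}\cdots V_{t-j+1}\,U_{t-j}.
\end{equation}
In the $j$-th term, the product of the $V$'s is independent of $U_{t-j}$ and has $L^2$ norm at most $q^{j-1}$. Each term of the coordinates $(\alpha,\omega)$ is continuous in $\theta_0$ in $L^2$. This gives the first assertion of the lemma. From now on $\beta_0\le1+2n^{-2/5}$.

\emph{Proof of (i).} Put
$$
\bar h=n^{-1}\sum_{t\le n}\E h_t,\qquad s_n^2=n^{-1}\sum_{t\le n}\E(h_t-\bar h)^2\ge c,\qquad x_t=(h_t-\bar h)/s_n .
$$
Since $\sum\E x_t=0$ and $x_t$ is independent of $Z_t$,
\begin{equation}\label{eq:norm}
\Delta^T\Gamma\Delta\asymp n\big\{(\Delta_\alpha+\bar h\Delta_\beta)^2+s_n^2\Delta_\beta^2+|\Delta_\omega|^2\big\}.
\end{equation}
So $u_t\le Cn^{-1/2}(1+|x_t|+|Z_t|)$. Also $\|x_t\|_4\le C\|x_t\|_2$, because $x_t$ is affine in the iid variables $W_s$.

Let $y=\max_{t\le n}\|h_t-\bar h\|_2$. If $\beta_0\le1$, then $(1-\beta_0)\|h_t\|_2\le C$. In all cases $\|h_t\|_2\le|h_1|+2y$. Hence
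\begin{equation}\label{eq:slow}
\|h_{t+1}-h_t\|_2\le C(1+n^{-2/5}y).
\end{equation}
So $\|h_t-\bar h\|_2\ge y/2$ for at least $c\min(y,n^{2/5})$ values of $t$. Treating $y\ge n^{1/3}$ and $y<n^{1/3}$ separately, we obtain $y^2/(ns_n^2)\le Cn^{-1/3}$, that is, $\max\E x_t^2\le Cn^{2/3}$. This gives the bounds on $u_t$. Finally $c|\Delta|^2\le\E r_2^2\le\|u_2\|_2^2\,\Delta^T\Gamma\Delta$, which gives the bound on $\Gamma^{-1}$.

\emph{Proof of (ii) and (iii) when $\beta_\infty<1$.} The argument following \eqref{eq:series} now applies to all the coordinates. So $U_t$ and $D_t$ approach their stationary versions at $\theta_\infty$ in mean square, on average over $t$. The ergodic theorem and the martingale central limit theorem give the claims.

\emph{Proof of (ii) and (iii) when $\beta_\infty=1$.} Now $s_n\to\infty$. By \eqref{eq:slow} and $y\le Cn^{1/3}s_n$, we have $\max_{t<n}\|x_{t+1}-x_t\|_2\to0$. Let $\bar x$ and $\overline{x^2}$ be the sample means of $x_t$ and $x_t^2$. Both are $O_P(1)$.

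We first show that $(\overline{x^2}-\bar x^2)^{-1}=O_P(1)$. Let $N=\lfloor n/2\rfloor$ if $\beta_0\le1+2/n$, and $N=\lfloor1/(\beta_0-1)\rfloor$ otherwise. Summing geometric series gives
$$
\sigma_n^2:=n^{-1}\sum_{t\le n}\Var h_t\le C(N/n)\Var h_n,\qquad\Var h_{n-N+1}\ge c\Var h_n .
$$
For $j\le N$, given $\cF_{j-1}$, the difference $h_{j+n-N}-h_j$ is a constant plus a copy of $h_{n-N+1}$. After standardization the latter is asymptotically normal by Lindeberg's theorem, since $\beta_0\to1$. So, with probability at least $1-C\varepsilon-o(1)$, half of these $N$ disjoint pairs differ by at least $\varepsilon\sqrt{\Var h_n}$. The sample standard deviation of $(h_t)$ is then at least $c\varepsilon\sigma_n$. By the triangle inequality it is also at least $(s_n^2-\sigma_n^2)^{1/2}-O_P(\sigma_n)$, because $s_n^2-\sigma_n^2$ is the sample variance of $(\E h_t)$. The claim follows from these two bounds.

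Next, let $Y_t$ be a fixed square integrable function of $Z_{t-k},\dots,Z_t$. For $i=0,1,2$,
\begin{equation}\label{eq:avg}
n^{-1}\sum_{k<t\le n}x_{t-k}^i(Y_t-\E Y_t)\to0\quad\text{in }L^2 .
\end{equation}
Indeed, terms more than $k$ apart are uncorrelated, and $n^{-2}\sum\E x_t^4\le Cn^{-1/3}$. Apply this with $k=0$. The sample second moment matrix of $(1,x_t,\bar Z_t-\E\bar Z_t)$ is then block diagonal up to $o_P(1)$, and its blocks have inverses that are $O_P(1)$. With \eqref{eq:norm}, this proves the first half of (ii).

Let $D_t^x=(D_t^\beta-\bar hD_t^\alpha)/s_n$. It is given by \eqref{eq:series} with $x_{t-j}$ in place of $U_{t-j}$. Let $(P_t^k,Q_t^k)$ be the sum of the first $k$ terms of the series for $(P_t,Q_t)$. Truncate \eqref{eq:series} at $j=k$ and replace each $x_{t-j}$ by $x_{t-k}$. Since $x_{t-j}-x_{t-k}$ is independent of $V_{t-1}\cdots V_{t-j+1}$ and tends to $0$ in $L^2$,
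\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\ n^{-1}\sum_{k<t\le n}\E\big|(D_t^\alpha,D_t^x,D_t^\omega)-(P_t^k,x_{t-k}P_t^k,Q_t^k)\big|^2\le Cq^{2k}.
\end{equation}
The first $k$ values of $t$ are negligible. Products of two coordinates of $(P_t^k,Q_t^k)$ are square integrable, because $\E Z_0^4<\infty$. Apply \eqref{eq:avg} and let $k\to\infty$. For $\tilde D_t=(D_t^\alpha,D_t^x,D_t^\omega-\varpi D_t^\alpha)$ we obtain
\begin{equation}\label{eq:block}
n^{-1}\sum_{t\le n}\tilde D_t\tilde D_t^T=\operatorname{diag}\left(\E P_0^2\begin{pmatrix}1&\bar x\\\bar x&\overline{x^2}\end{pmatrix},\ \bfH\right)+o_P(1).
\end{equation}
With \eqref{eq:norm}, this proves the second half of (ii).

Finally, $J_n^{-1}S_n$ is the vector of least squares coefficients of $\xi_t$ on $D_t$. In the regression on $\tilde D_t$, the coefficient of $D_t^x$ is $s_n[J_n^{-1}S_n]_\beta$ and that of the last block is $[J_n^{-1}S_n]_\omega$. The vector $n^{-1/2}\sum\xi_t\tilde D_t$ is bounded in $L^2$, and its last block is $n^{-1/2}\sum\xi_tQ_t^\perp+o_P(1)$. Inverting \eqref{eq:block} proves (iii). \qed

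\end{document}
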